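# Random walks above square-root boundaries: the exact moment condition, and the tail for every walk of finite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denisov, Sakhanenko, Terveer and Wachtel proved that a centred random walk stays above $c\sqrt{n+b}-a$ up to time $n$ with probability $\sim\varkappa W(a,b)n^{-p(c)/2}$, assuming moments of orders $2+\delta$ and $p(c)$. We find the necessary and sufficient condition for their theorem, for every $c$. We also treat every centred walk of finite variance and every boundary $c\sqrt n+o(\sqrt n)$. Either the tail is regularly varying with a space-time harmonic prefactor, or it is governed by large jumps, and an integral test decides which. Under a mild condition on the boundary we compute the slowly varying factor.

## 1. Introduction and results

Let $X,X_1,X_2,\dots$ be i.i.d. with $\mathbf EX=0$ and $\mathbf EX^2=1$. Let $g$ be a sequence with $g(n)/\sqrt n\to c\in\mathbb R$. Under $\mathbf P_{x,k}$ put
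$$S_n=x+X_{k+1}+\dots+X_n,\qquad T=\min\{n>k:S_n\le g(n)\},\qquad q_n(x,k)=\mathbf P_{x,k}(T>n).$$
Call the start $(x,k)$ *viable* if $q_n(x,k)>0$ for all $n$.

Let $\psi_s(z)=e^{z^2/4}D_s(z)$, where $D_s$ is the parabolic cylinder function. Let $p=p(c)$ be the least positive root of $s\mapsto\psi_s(c)$. It increases in $c$, with $p(0)=1$ and $p(1)=2$. With $\varphi$ the standard normal density, put
$$\psi=\psi_p1_{(c,\infty)},\qquad V(x,t)=t^{p/2}\psi(x/\sqrt t),\qquad \nu(dz)=\frac{\psi(z)\varphi(z)\,dz}{\int\psi\varphi},\qquad \varkappa=\frac1{\nu(\psi)}.$$

### Previous results

* Greenwood and Perkins [GP] proved that $q_n$ is regularly varying of index $-p/2$ if $c\le0$ and $\mathbf EX^2\log(1+|X|)<\infty$.
* For $c=0$, finite variance suffices, by Denisov, Sakhanenko and Wachtel [DSW].
* Denisov, Sakhanenko, Terveer and Wachtel [DSTW] treat $g(n)=c\sqrt{n+b}$ for all $c$, assuming $\mathbf E|X|^{2+\delta}+\mathbf E|X|^p<\infty$. They prove
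$$W(a,b):=\lim_{n\to\infty}\mathbf E_{a,0}[V(S_n,n+b);T>n]\ \text{ is finite, and }\ q_n(a,0)\sim\varkappa W(a,b)\,n^{-p/2}.\tag{1}$$
They also show that $W$ is space-time harmonic and asymptotic to $V$. They announce a sequel on general boundaries with a weaker moment condition; I know of no available version of it.
* For the related problem in cones, Denisov and Wachtel [DW] show that $\mathbf E|X|^2\log(1+|X|)+\mathbf E|X|^p<\infty$ suffices. They show by examples that this is close to minimal.
* The Brownian problem is studied in [N, U, R, DHSW].

### New results

**Theorem A.** Let $g(n)=c\sqrt{n+b}$ with $b\ge0$ and $a>c\sqrt b$, and let $(a,0)$ be viable. Then (1) holds with $0<W(a,b)<\infty$ **if and only if** the following condition $(M_c)$ holds.

| Range of $c$ | Condition $(M_c)$ |
|---|---|
| $c=0$ | none |
| $c<1$, $c\ne0$ | $\mathbf EX^2\log(1+\lvert X\rvert)<\infty$ |
| $c=1$ | $\mathbf E(X^-)^2\log(1+X^-)<\infty$ and $\mathbf E[X^2;X>x]=o(1/\log x)$ |
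| $c>1$ | $\mathbf E(X^-)^2\log(1+X^-)<\infty$ and $\mathbf E(X^+)^p<\infty$ |

Under $(M_c)$ we also have $W(a,b)=\mathbf E_{a,0}[W(S_1,b+1);T>1]$. Moreover $W(x,t)\sim V(x,t)$ as $t\to\infty$, uniformly in $x\ge(c+\varepsilon)\sqrt t$, for each $\varepsilon>0$.

The row $c=0$ is classical. The next two theorems describe what happens without $(M_c)$, and for general boundaries.

The *truncated walk* has steps $Y_i=\min(X_i,\sqrt i)$. We mark its probabilities and expectations by $^\circ$. Since $g(n)=o(n)$, the start $(x_*,0)$ is viable for this walk when $x_*$ is large. Fix such an $x_*$ and put
$$\rho(t)=q^\circ_{\lfloor t\rfloor}(x_*,0),\qquad \ell(t)=t^{p/2}\rho(t),\qquad J=\sum_{k\ge1}\rho(k)\,\mathbf E\Big[\frac1{\rho(X^2)};X>\sqrt k\Big].$$
With $B$ a standard Brownian motion, put
$$U(y)=\mathbf P(y+B_t>c\sqrt t\ \text{ for all }t\le1),\qquad u_n(x)=U\Big(\frac x{\sqrt n}\Big)\frac{\ell(n)}{\ell(x^2\wedge n)}\quad(x\ge1).$$

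**Theorem B.** Assume only $\mathbf EX=0$, $\mathbf EX^2=1$ and $g(n)/\sqrt n\to c$. Then $\ell$ is slowly varying. We have $J<\infty$ whenever $c<1$, and also whenever $\mathbf E(X^+)^{p+\varepsilon}<\infty$ for some $\varepsilon>0$.

**(a)** Suppose $J<\infty$. Then $q_n(x,k)/\rho(n)\to\varkappa W_g(x,k)<\infty$ for every start, and
$$W_g(x,k)=\mathbf E_{x,k}[W_g(S_{k+1},k+1);T>k+1].$$
For viable starts, $W_g>0$ and the law of $S_n/\sqrt n$ given $T>n$ converges to $\nu$. As $k\to\infty$,
$$\rho(k)W_g(x,k)\to\psi(z)\ \text{ if }x/\sqrt k\to z\in\mathbb R,\qquad \rho(x^2)W_g(x,k)\to1\ \text{ if }x/\sqrt k\to\infty.\tag{2}$$

**(b)** Suppose $J=\infty$, let $(x,0)$ be viable, and write $q_n=q_n(x,0)$. Then $q_n/\rho(n)\to\infty$ and
$$q_n\sim\Gamma_n:=\sum_{k=1}^nq_{k-1}\,\mathbf E[u_n(X);X>\sqrt k].$$
If $\mathbf ET<\infty$, which always holds for $c>1$, then $q_n\sim\mathbf ET\cdot\mathbf E[u_n(X);X>1]$.

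In the one remaining case, $c=1$ with $J=\mathbf ET=\infty$, the formula in (b) is implicit.

Replacing $\rho$ by an asymptotically proportional positive sequence only rescales $W_g$. The next theorem provides an explicit such sequence. Put
$$\sigma_k^2=\mathbf E\min(X^2,k),\qquad \omega(N)=\max_{N\le k,l\le2N}\Big|\frac{g(k)}{\sqrt k}-\frac{g(l)}{\sqrt l}\Big|.$$

**Theorem C.** If $\sum_j\omega(2^j)<\infty$, then for some $K\in(0,\infty)$,
$$\rho(n)\sim K\exp\Big\{-\sum_{k=1}^n\frac1{2k}\,p\Big(\frac{g(k)}{\sigma_k\sqrt k}\Big)\Big\}.$$

The hypothesis holds, for instance, whenever $g(n)/\sqrt n$ converges monotonically, however slowly.

**Examples.** For viable starts $(x,0)$, substitution gives the following.

1. Let $c<1$, $g(n)=c\sqrt{n+b}$, and $\mathbf E[X^2;|X|>y]=\beta/\log y$ for large $y$. Then $q_n\sim Cn^{-p/2}(\log n)^{-\beta cp'(c)/2}$.
2. Let $g(n)=(c+\theta/\log n)\sqrt n$ for large $n$, and $\mathbf E|X|^{\max(2,p)+\varepsilon}<\infty$. Then $q_n\sim Cn^{-p/2}(\log n)^{-\theta p'(c)/2}$.
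3. Let $c>1$, $g(n)=c\sqrt{n+b}$, $\mathbf E(X^-)^2\log(1+X^-)<\infty$ and $\mathbf P(X>y)\sim\theta y^{-p}$. Then $q_n\sim\frac12\varkappa\theta p\,\mathbf ET\,n^{-p/2}\log n$.

**Method and credit.** Monotonicity in the starting point gives ratio limits for the truncated walk, with no need for a rate of convergence. The large jumps are then restored one step at a time.

Using $V$ as a test function, and using positive correlation, come from [DSW, DSTW]. Normalising by the truncated variance to make errors summable goes back to [FKK]. The necessity proof for $c=1$ extends the idea of Examples 1 and 2 in [DW]. Standard facts on regular variation are in [BGT]. Constants $C$ may change from line to line.

## 2. Brownian facts

The function $\psi_s$ solves $f''-zf'+sf=0$, and $\psi_s(z)\sim z^s$ as $z\to\infty$. It is smooth in $(s,z)$. It and its derivatives grow at most polynomially as $z\to\infty$, locally uniformly in $s$. The function $\psi$ is positive and increasing on $(c,\infty)$. See [DSTW, §2] for these properties and the integral representation behind them.

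Differentiating the equation in $s$ and integrating the Wronskian gives $\varphi(c)\psi_p'(c)\,\partial_s\psi_s(c)|_{s=p}=-\int\psi^2\varphi$. By the implicit function theorem, $p(\cdot)$ is smooth and
$$p'(c)=\varphi(c)\psi_p'(c)^2\Big/\int\psi^2\varphi>0.$$

For $\lambda>1$ let
$$K_\lambda f(z)=\mathbf E\big[f(B_\lambda/\sqrt\lambda);\ B_t>c\sqrt t\text{ on }[1,\lambda]\ \big|\ B_1=z\big].$$
Then $(K_{e^s})$ is the Ornstein–Uhlenbeck semigroup killed at $c$. It is self-adjoint on $L^2((c,\infty),\varphi)$, with discrete spectrum and ground state $\psi$, and $K_\lambda\psi=\lambda^{-p/2}\psi$. Cauchy–Schwarz with the unkilled Gaussian kernel gives $|K_2f(z)|\le Ce^{z^2/4}\|f\|_2$. The spectral gap therefore gives $\delta>0$ such that, for $\lambda\ge2$,
$$|\lambda^{p/2}K_\lambda f(z)-\varkappa\psi(z)\nu(f)|\le C\lambda^{-\delta}e^{z^2/4}\|f\|_2.\tag{3}$$

By the Karlin–McGregor argument (swap two paths when they first meet), the endpoint conditioned on survival is stochastically increasing in $z$. Hence $K_\lambda\psi/K_\lambda1$ increases, so $K_\lambda1/\psi$ decreases on $(c,\infty)$. Combining this with (3) on $[c,c+1]$ gives, for all $z$,
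$$\lambda^{p/2}K_\lambda1(z)\le\varkappa\psi(z)+C\lambda^{-\delta}(1+\psi(z)).\tag{4}$$

Let $\mu_\lambda(f)=\mathbf E[f(B_\lambda/\sqrt\lambda);\,B_t>c\sqrt t\text{ on }[0,\lambda]\mid B_0=1]$. Then $\mu_\lambda(f)=\mu_1(K_\lambda f)$. Also $\mu_1(\psi)=V(1,0+)=1$, because the killed process $V(B_t,t)$ is a martingale [N]. Integrating (3) gives
$$|\lambda^{p/2}\mu_\lambda(f)-\varkappa\nu(f)|\le C\lambda^{-\delta}\|f\|_2.\tag{5}$$
Since $\mu_\lambda(1)=U(\lambda^{-1/2})$, we get $U(y)\sim\varkappa y^p$ as $y\downarrow0$. The function $U$ is continuous and increases to $1$.

## 3. The truncated walk

For a viable start of either walk, let $\eta_n$ denote the law of $S_n/\sqrt n$ given $T>n$. We use four elementary facts.

**Invariance principle.** We have $\sum_{i\le N}\mathbf E(X_i-Y_i)=o(\sqrt N)$, so Donsker's theorem applies to both walks. The Brownian survival events above are continuity sets. Thus, for either walk and bounded continuous $f$,
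$$\mathbf E_{z\sqrt N,N}[f(S_n/\sqrt n);T>n]\to K_\lambda f(z)\qquad(N\to\infty,\ n/N\to\lambda>1),\tag{6}$$
locally uniformly in $z$. From starts $(x,k)$ with $x\to\infty$, $k/x^2\to0$ and $n/x^2\to\lambda>0$, the limit is $\mu_\lambda(f)$.

**Harris's inequality.** The events $\{T>n\}$ and $\{S_n\ge y\}$ are increasing in the independent steps. So, for each $A$,
$$\eta_n([A,\infty))\ge\mathbf P(S_n\ge A\sqrt n)\to\textstyle\int_A^\infty\varphi>0.\tag{7}$$

**Exponential bound.** Since $e^y\le1+y+y^2$ for $y\le3/2$, and $\mathbf EY_i\le0$,
$$\mathbf E\exp\{(Y_{k+1}+\dots+Y_n)/\sqrt N\}\le e^2\qquad(k\le n\le2N).\tag{8}$$

**Uniformity over monotone functions.** Fix $C$, and let $\mathcal F$ be the class of nondecreasing $f$ with $0\le f(z)\le C(1+(z^+)^2)^p$. If finite measures $m_j$ converge weakly to an atomless $m$, and $\sup_jm_j(e^z)<\infty$, then
$$\sup_{f\in\mathcal F}|m_j(f)-m(f)|\to0.\tag{9}$$
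Indeed, $f\wedge M$ is a mixture of indicators of half-lines, on which the convergence is uniform. The integral of $(f-M)^+$ is uniformly small for large $M$.

**Lemma 1.** Fix a viable start of either walk. If $\psi$ is uniformly integrable under $(\eta_n)$, then $\eta_n\Rightarrow\nu$ and the survival probability is regularly varying of index $-p/2$. For the truncated walk, $\sup_n\eta_n(e^z)<\infty$, so this always applies.

*Proof.* The laws $\eta_n$ are tight. Let $f$ be bounded and continuous, and let $N=\lfloor n/\lambda\rfloor$. By (6),
$$\eta_n(f)=\frac{\eta_N(K_\lambda f)+o(1)}{\eta_N(K_\lambda1)+o(1)}.$$
Use (3) on compact sets, and (4) with uniform integrability outside them. This gives
$$\sup_N|\lambda^{p/2}\eta_N(K_\lambda f)-\varkappa\eta_N(\psi)\nu(f)|\to0\qquad(\lambda\to\infty).$$
By (7), $\liminf\eta_N(\psi)>0$. Hence $\eta_n(f)\to\nu(f)$. The ratio of the survival probabilities at times $\lfloor\lambda n\rfloor$ and $n$ then tends to $\nu(K_\lambda1)=\lambda^{-p/2}$.

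For the truncated walk, put $a_n=\eta_n(e^z)<\infty$ and $N=\lfloor n/4\rfloor$. By (6) and (7), $q_n^\circ\ge q_N^\circ/C$ for large $n$. By (8) and Jensen's inequality,
$$q_n^\circ a_n\le e^2q_N^\circ\,\eta_N\big(e^{z\sqrt{N/n}}\big)\le e^2q_N^\circ\max(1,a_N)^{1/2}.$$
So $a_n\le C\max(1,a_{\lfloor n/4\rfloor})^{1/2}$, and $(a_n)$ is bounded. ∎

In particular, $\ell$ is slowly varying. We can write
$$J=\mathbf E\Big[\rho(X^2)^{-1}\sum_{1\le k<X^2}\rho(k);\,X>1\Big].$$
By Karamata's theorem, $\rho(t)^{-1}\sum_{k<t}\rho(k)$ is $O(t)$ if $p<2$, and is regularly varying of index $p/2$ if $p\ge2$. This proves the opening assertions of Theorem B.

Put $H_n(t)=\rho(n)/\rho(t\wedge n)$, which is nondecreasing in $t$. By Potter's bound and $U(y)\asymp(y\wedge1)^p$, uniformly in $n$,
$$H_n(st)\le Cs^pH_n(t)\quad(s\ge1),\qquad u_n(x)\asymp H_n(x^2)\quad(x\ge1).\tag{10}$$
In particular $H_n(s+t)\le C(H_n(s)+H_n(t))$. The properties of $U$ and $\ell$ also give
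$$u_n(y)/u_n(x)\to1\quad\text{as }x\to\infty,\ y/x\to1,\text{ uniformly in }n.\tag{11}$$

**Lemma 2.**

(a) $q_n^\circ(x,k)\le CH_n(k+(x^+)^2)$ for all $x$ and $1\le k\le n$.

(b) The limit $\varkappa W^\circ(x,k):=\lim_nq_n^\circ(x,k)/\rho(n)$ exists and is finite.

(c) $q_n^\circ(x,k)/u_n(x)\to1$ as $x/\sqrt k\to\infty$, uniformly in $n\ge k\ge1$.

(d) $W^\circ$ satisfies (2).

*Proof.* (a) By monotonicity, assume $x\ge0$. Fix $n$ and a threshold $k_1$, to be chosen. Let $M$ be the supremum of $q_n^\circ(x,k)/H_n(k+x^2)$ over $x\ge0$ and $k_1\le k\le n$. It is finite because $H_n\ge\rho(n)$.

Put $N=\lceil k+x^2\rceil$. If $N\ge n$, the ratio is at most $C$. Otherwise the Markov property and (10) give
$$q_n^\circ(x,k)\le q_n^\circ(A\sqrt N,N)+CMH_n(k+x^2)\,\mathbf E^\circ_{x,k}[(1+S_N^2/N)^p;S_N>A\sqrt N].$$
By (8) we can fix $A$, independently of $n,k,x,k_1$, so that the last term is at most $\frac12MH_n(k+x^2)$. For the start $(x_*,0)$,
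$$\rho(n)\ge\rho(N)\,\eta_N([A,\infty))\,q_n^\circ(A\sqrt N,N).$$
So (7) gives $q_n^\circ(A\sqrt N,N)\le CH_n(N)$ once $k_1$ is large. Hence $M\le C+M/2$, and $M\le2C$.

For $k<k_1\le n$, use $q_n^\circ(x,k)\le q_n^\circ(x+k_1^{3/2},k_1)$. The case $n<k_1$ is trivial.

(b) By (a), the functions $f_{N,n}(z)=q_n^\circ(z\sqrt N,N)/H_n(N)$, for $n\ge N$, belong to a single class $\mathcal F$. For the start $(x_*,0)$ we have $\eta_N(f_{N,n})=1$. So Lemma 1 and (9) give
$$\sup_{n\ge N}|\nu(f_{N,n})-1|\to0\qquad(N\to\infty).\tag{12}$$
For any start viable for the truncated walk, put $R_n=q_n^\circ(x,k)/\rho(n)$. Then $R_n/R_N=\eta_N(f_{N,n})\to1$ uniformly in $n\ge N$, by Lemma 1, (9) and (12). Thus $R_n$ converges. For other starts the limit is $0$.

(c) Take sequences with $x/\sqrt k\to\infty$ and $n/x^2\to t\in[0,\infty]$. If $t<\infty$, both $q_n^\circ(x,k)$ and $u_n(x)$ tend to $U(t^{-1/2})>0$, where $U(\infty)=1$.

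If $t=\infty$, fix $\lambda\ge2$ and put $N=\lfloor\lambda x^2\rfloor$. By the invariance principle, (8) and (9),
$$q_n^\circ(x,k)/H_n(N)=\mathbf E^\circ_{x,k}[f_{N,n}(S_N/\sqrt N);T>N]=\mu_\lambda(f_{N,n})+o(1).$$
Also $H_n(N)\sim\lambda^{p/2}H_n(x^2)$. By (5) and (12),
$$q_n^\circ(x,k)/H_n(x^2)=\varkappa+O(\lambda^{-\delta})+o(1).$$
Let $\lambda\to\infty$, and note that $u_n(x)\sim\varkappa H_n(x^2)$ in this case.

(d) Letting $n\to\infty$ in (c) gives the second relation in (2). For the first, repeat the preceding argument with $N=\lfloor\lambda k\rfloor$, using $K_\lambda f_{N,n}(z)$ and (3) in place of $\mu_\lambda(f_{N,n})$ and (5). ∎

## 4. Restoring the large jumps: proof of Theorem B

Fix a start $(x_0,k_0)$ and omit it from the notation. For $\max(k_0,1)\le m\le n$ put
$$q_n^{(m)}=\mathbf E[q_n^\circ(S_m,m);T>m],\qquad \Lambda_{m,n}=\mathbf E[H_n(m+(S_m^+)^2);T>m].$$
Thus $q_n^{(m)}$ is the survival probability when only the steps after time $m$ are truncated. It increases in $m$ to $q_n^{(n)}=q_n$.

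For $\max(k_0,1)<k\le n$ let
$$G_{k,n}=\mathbf E[q_n^\circ(S_k,k);\,T>k,\ X_k>\sqrt k].$$
The steps $X_k$ and $Y_k$ differ only when $X_k>\sqrt k$, and then $Y_k=\sqrt k$. So Lemma 2(a) gives
$$0\le G_{k,n}-\big(q_n^{(k)}-q_n^{(k-1)}\big)\le C\,\mathbf P(X>\sqrt k)\,\Lambda_{k-1,n}.\tag{13}$$

By Lemma 2(c) and (10), there is $A_0$ such that
$$q_n\ge q_n^{(i)}\ge C^{-1}\mathbf E[H_n(i+S_i^2);\,S_i\ge A_0\sqrt i,\ T>i].$$
Hence $\Lambda_{i,n}\le Cq_n+Cq_iH_n(i)$. Lemma 2(a) and (10) now yield
$$\begin{aligned}G_{k,n}&\le C\,\mathbf P(X>\sqrt k)\Lambda_{k-1,n}+Cq_{k-1}\mathbf E[H_n(X^2);X>\sqrt k]\\&\le C\,\mathbf P(X>\sqrt k)\,q_n+Cq_{k-1}\mathbf E[H_n(X^2);X>\sqrt k].\end{aligned}\tag{14}$$
These constants do not depend on the start.

For a viable start, the same lower bound on $q_n$, together with (7), gives an $i_0$ such that
$$q_iH_n(i)\le Cq_n,\qquad\Lambda_{i,n}\le Cq_n\qquad(i_0\le i\le n).\tag{15}$$
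In particular, $\inf_nq_n/\rho(n)>0$.

### Part (a)

Let $J_m$ be the sum of the terms of $J$ with $k>m$. Then $J_m\to0$ and $J_m\ge\sum_{k>m}\mathbf P(X>\sqrt k)$. Put $R_n=q_n/\rho(n)$ and $R_n^{(m)}=q_n^{(m)}/\rho(n)$. By (13) and (14),
$$0\le R_n-R_n^{(m)}\le\frac1{\rho(n)}\sum_{m<k\le n}G_{k,n}\le CJ_m\max_{m\le i\le n}R_i.\tag{16}$$

Finiteness of $J$ implies $\mathbf E[1/\rho((X^+)^2)]<\infty$. So $1/\rho(m+(S_m^+)^2)$ is integrable. By Lemma 2(a),(b) and dominated convergence,
$$R_n^{(m)}\to\varkappa W^{(m)}(x_0,k_0),\qquad W^{(m)}(x_0,k_0):=\mathbf E[W^\circ(S_m,m);T>m].$$
When $CJ_m\le1/2$, (16) gives
$$\sup_{n\ge m}R_n\le2\sup_{n\ge m}R_n^{(m)}<\infty.\tag{17}$$
Applying (16) again, $R_n\to\varkappa W_g$, where $W_g$ is the finite increasing limit of $W^{(m)}$. It is positive at viable starts by (15).

Each $W^{(m)}$ satisfies the harmonicity equation at times $k<m$. So $W_g$ is harmonic, by monotone convergence.

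For large $k_0$, take $m=k_0$ in (16) and (17), and use Lemma 2(a). This gives
$$0\le W_g(x_0,k_0)-W^\circ(x_0,k_0)\le CJ_{k_0}\big/\rho(k_0+(x_0^+)^2).$$
Hence (2) follows from Lemma 2(d).

Finally, decomposing at the last large jump gives
$$\mathbf P(T>n,\ X_k>\sqrt k\text{ for some }m<k\le n)\le\sum_{m<k\le n}G_{k,n}=O(J_m\rho(n)).$$
So for bounded continuous $f$, truncating the steps after time $m$ changes $\mathbf E[f(S_n/\sqrt n);T>n]/\rho(n)$ by $O(J_m)$. After truncation this quantity tends to $\varkappa W^{(m)}\nu(f)$, by Lemma 1 and dominated convergence. Letting $m\to\infty$ gives $\eta_n\Rightarrow\nu$.

### Part (b)

Now $k_0=0$. Let $d_{k,n}$ be the $k$th term of $\Gamma_n$, and put $h_n=d_{1,n}=\mathbf E[u_n(X);X>1]$. By (10) and (15),
$$\frac{\Gamma_n}{\rho(n)}\ge C^{-1}\sum_{k\le n}\rho(k)\,\mathbf E\Big[\frac1{\rho(X^2\wedge n)};X>\sqrt k\Big]\to\infty.$$
Fix a small $\varepsilon>0$.

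*Late steps.* Let $k>i_0$. By Lemma 2(c) and (11), there is $A=A(\varepsilon)$ with the following property. On the event
$$\{T>k-1,\ X_k\ge A(\sqrt k+|S_{k-1}|)\}$$
we have $T>k$ and $|q_n^\circ(S_k,k)/u_n(X_k)-1|\le\varepsilon$.

On the rest of $\{T>k-1,\ X_k>\sqrt k\}$, both $q_n^\circ(S_k,k)$ and $u_n(X_k)$ are at most $C_\varepsilon H_n(k-1+(S_{k-1}^+)^2)$. Here we used $S_{k-1}\ge-C\sqrt k$. So (13) and (15) give
$$|q_n^{(k)}-q_n^{(k-1)}-d_{k,n}|\le\varepsilon d_{k,n}+C_\varepsilon\mathbf P(X>\sqrt k)\,q_n.$$
Since $\sum_k\mathbf P(X>\sqrt k)\le\mathbf EX^2$, we can fix $m$ such that
$$\Big|q_n-q_n^{(m)}-\sum_{m<k\le n}d_{k,n}\Big|\le\varepsilon\Gamma_n+\varepsilon q_n.\tag{18}$$

*The first $m$ steps.* Choose $M$ large, and then $M'$ much larger. Split the expectation defining $q_n^{(m)}$ into three parts.

* The event $\max_{i\le m}X_i\le M'$ contributes $O(\rho(n))$.
* Suppose the largest step $X_k$ exceeds $M'$, and some other $|X_i|$ exceeds $M$. Then $q_n^\circ(S_m,m)\le C_mu_n(X_k)$. This event contributes at most $C_m\mathbf P(|X|>M)h_n$.
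* Suppose $X_k>M'$ and all other $|X_i|\le M$. Then $T>m$ is equivalent to $T>k-1$, and $|q_n^\circ(S_m,m)/u_n(X_k)-1|\le\varepsilon$. The contribution lies within a factor $1\pm\varepsilon$ of
$$\big(q_{k-1}+O(m\mathbf P(|X|>M))\big)\big(h_n+O(\rho(n))\big).$$

For fixed $k$ we have $d_{k,n}=q_{k-1}h_n+O(\rho(n))$. Also $h_n\le\Gamma_n$ and $\rho(n)=o(\Gamma_n)$. Therefore $|q_n^{(m)}-\sum_{k\le m}d_{k,n}|\le3\varepsilon\Gamma_n$ for large $n$. With (18), this proves $q_n\sim\Gamma_n$.

Put $Q_n=\sum_{k<n}q_k$, so that $\Gamma_n\le Q_nh_n$. Also $\Gamma_n\ge Q_mh_n-O(\rho(n))$ for each fixed $m$. So $\mathbf ET<\infty$ implies $\Gamma_n\sim h_n\mathbf ET$.

If $c>1$, then $p>2$, and Karamata's theorem gives $\sum_nH_n(t)\le Ct$ for $t\ge1$. Hence $\sum_nh_n\le C\,\mathbf EX^2$. Since $Q_{n+1}\le Q_n(1+2h_n)$ for large $n$, we get $\mathbf ET<\infty$. ∎

## 5. The slowly varying factor: proof of Theorem C

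Put $\alpha(N)=N^{-1/2}\mathbf E[|X|\min(X^2,N)]$. Summing geometric series gives
$$\sum_{j\ge0}\alpha(2^jN)\le C\,\mathbf E[X^2\min(1,|X|/\sqrt N)]\to0\qquad(N\to\infty).\tag{19}$$
Also $\alpha(N)\ge\alpha(1)/\sqrt N$. Let $\zeta=g(T)-S_T\ge0$ be the undershoot.

**Lemma 3.** For either walk and all $x>g(N)$,
$$\mathbf E_{x,N}[\zeta;T\le2N]\le C\sqrt N\,(\alpha(N)+\omega(N)).$$

*Proof.* For $N\le k\le l\le2N$ we have $|g(l)-g(k)|\le C_0(\omega(N)\sqrt N+\sqrt{l-k})$. Let $y_0\ge1$ be a large constant, and put
$$d=y_0+\omega(N)\sqrt N,\qquad\Delta_k=S_k-g(k),\qquad L(y)=\sum_{N\le k<2N}\mathbf P(T>k,\ \Delta_k\le y).$$

Let $y\ge d$ and $h=\lceil y^2\rceil$. Suppose $T>k$, $\Delta_k\le y$ and $k+h\le2N$. Then the event
$$X_{k+1}+\dots+X_{k+h}\le-(1+3C_0)y$$
forces $T\le k+h$, for either walk. By the central limit theorem, its probability is at least some $\theta>0$ for all $y\ge y_0$. Therefore
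$$L(y)\le h+\theta^{-1}\sum_k\mathbf P(k<T\le k+h)\le(1+\theta^{-1})h.$$
Thus $L(y)\le C\min(y^2,N)$ for $y\ge d$.

On $\{T=k+1\}$ we have $\zeta\le(C_0+1)d+X_{k+1}^-1\{X_{k+1}^->\max(d,\Delta_k)\}$. Summing over $k$,
$$\mathbf E_{x,N}[\zeta;T\le2N]\le Cd+\mathbf E[X^-L(X^-);X^->d]\le Cd+C\sqrt N\alpha(N).$$
Since $y_0\le C\sqrt N\alpha(N)$, the lemma follows. ∎

Now consider the truncated walk started at $(x_*,0)$. Put
$$\gamma_N=\frac{g(N)}{\sigma_N\sqrt N},\qquad p_N=p(\gamma_N),\qquad\Psi_N(z)=\psi_{p_N}(z/\sigma_N),$$
$$M_N=\mathbf E^\circ[\Psi_N(S_N/\sqrt N);T>N],\qquad\varepsilon_N=\alpha(N)+\omega(N)+\sigma_{2N}-\sigma_N.$$
Note that $\Psi_N$ is not cut off at its zero. Lemma 1 gives $M_N\sim\rho(N)/\varkappa$. Since $\sigma_N\uparrow1$, (19) and the hypothesis give $\sum_j\varepsilon_{2^j}<\infty$. We claim that
$$2^{p_N/2}M_{2N}=M_N+O(\varepsilon_N\rho(N)).\tag{20}$$

Fix $A>2\sup_k|g(k)|/\sqrt k$. Let $\chi$ be smooth, equal to $1$ on $[-A,\infty)$ and to $0$ on $(-\infty,-A-1]$. For $1\le t\le2$ put
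$$F(z,t)=\chi(z)\,t^{p_N/2}\Psi_N(z/\sqrt t).$$
This function has three properties:

* $F_t+\frac12\sigma_N^2F_{zz}=0$ for $z\ge-A$;
* $F$ vanishes on the curve $z=g(N)\sqrt{t/N}$;
* its derivatives up to order three are $O(1+e^z)$, uniformly in $N$.

*One step.* For $N\le k<2N$ let $\xi=Y_{k+1}/\sqrt N\le\sqrt2$. Let $\hat\xi$ be $X_{k+1}/\sqrt N$ clipped to $[-1,1]$. Then $\mathbf E\hat\xi^2=\sigma_N^2/N$. Each of $\mathbf E|\xi-\hat\xi|$, $|\mathbf E\hat\xi|$ and $\mathbf E|\hat\xi|^3$ is at most $\alpha(N)/N$. Replace $\xi$ by $\hat\xi$ and apply Taylor's formula. For $z\ge-A$ this gives
$$\Big|\mathbf EF\big(z+\xi,\tfrac{k+1}N\big)-F\big(z,\tfrac kN\big)\Big|\le C(1+e^z)\frac{\alpha(N)}N.$$

*Summation.* By Lemma 1 and (8), $\mathbf E^\circ[1+e^{S_k/\sqrt N};T>k]\le C\rho(N)$ for these $k$. Hence, with $\tau=T\wedge2N$,
$$\mathbf E^\circ[F(S_\tau/\sqrt N,\tau/N);T>N]=M_N+O(\alpha(N)\rho(N)).$$

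*The two ways to stop.* The function $F$ is Lipschitz in $z$ on $(-\infty,A]$. So on $\{N<T\le2N\}$ the integrand is $O(\zeta/\sqrt N+\omega(N))$. By Lemma 3 this event contributes $O(\varepsilon_N\rho(N))$.

On $\{T>2N\}$ the integrand equals $2^{p_N/2}\Psi_N(S_{2N}/\sqrt{2N})$. For $N\le k\le2N$ we have $|\gamma_k-\gamma_N|\le C\varepsilon_N$. Thus $|\Psi_N(z)-\Psi_{2N}(z)|\le C\varepsilon_N(1+e^z)$ for $z\ge-A$. This proves (20).

By (20), for large $N$,
$$\log\frac{M_{2N}}{M_N}=-\frac{p_N}2\log2+O(\varepsilon_N)=-\sum_{N<k\le2N}\frac{p(\gamma_k)}{2k}+O(\varepsilon_N).$$
Summing over $N=2^j$ proves Theorem C along powers of two. Both sides of its formula are regularly varying of index $-p/2$. The uniform convergence theorem therefore extends it to all $n$. ∎

## 6. Proof of Theorem A

Now $g(n)=c\sqrt{n+b}$, so $\omega(N)=O(1/N)$. Theorem C gives
$$\ell(n)\sim K\ell_0(n),\qquad\ell_0(n)=\exp\Big\{-\sum_{k\le n}\frac{p(c/\sigma_k)-p(c)}{2k}\Big\},$$
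with a new constant $K$. For $c=0$ we have $\ell_0=1$.

For $c\ne0$, the terms of the sum have the sign of $c$. Since $p'>0$, their size is comparable to $(1-\sigma_k^2)/k=\mathbf E(X^2-k)^+/k$. So $\ell_0$ has a finite positive limit exactly when $\mathbf EX^2\log(1+|X|)<\infty$. Otherwise $\ell_0\uparrow\infty$ for $c<0$, and $\ell_0\downarrow0$ for $c>0$.

### The case $c\ne1$

*Sufficiency.* Under $(M_c)$ we may replace $\rho(n)$ by $n^{-p/2}$, and $J<\infty$. So $q_n(a,0)\sim\varkappa W_g(a,0)n^{-p/2}$. By (2), uniformly in $x>g(n)$,
$$|V(x,n+b)-W_g(x,n)|=o(1)\,\big(n^{p/2}+W_g(x,n)\big).$$
Put $x=S_n$, take expectations on $\{T>n\}$, and use harmonicity. This gives $W(a,b)=W_g(a,0)$, which proves (1).

Likewise $W(x,b+k)=W_g(x,k)$, so $W$ is harmonic. Relation (2) gives $W\sim V$ along integer times. This extends to real times, because the tail asymptotics show that $W(x,t)$ is monotone in $t$.

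*Necessity for $c<1$.* Here $J<\infty$ always. So $n^{p/2}q_n$ is asymptotically proportional to $\ell_0(n)$, and (1) forces $(M_c)$.

*Necessity for $c>1$.* If $\mathbf E(X^+)^p=\infty$, every expectation in (1) is infinite. Suppose instead that this moment is finite and $(M_c)$ fails. Then $\ell_0\downarrow0$. In both cases of Theorem B,
$$n^{p/2}q_n\le C\ell_0(n)+C\,\mathbf E\Big[X^p\frac{\ell_0(n)}{\ell_0(X^2\wedge n)};X>1\Big]\to0$$
by dominated convergence. So (1) fails.

### The case $c=1$

Here $p=2$, and $S_n^2-n$ is a martingale. For a start $(x,k)$ with $x>g(k)$, put $m_n=\mathbf E[S_n^2-n-b;T>n]$. This is the expectation in (1). Optional stopping gives
$$m_n-m_N=2\,\mathbf E[g(T)\zeta;N<T\le n]-\mathbf E[\zeta^2;N<T\le n].\tag{21}$$
By Lemma 3,
$$\mathbf E[g(T)\zeta;N<T\le2N]\le C\alpha(N)Nq_N.\tag{22}$$

*Sufficiency.* Put $v(N)=\mathbf E[X^2;X<-\sqrt N]$. Since $\zeta\le1+X_T^-$,
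$$\zeta^2\le2\sqrt N\,\zeta+4(X_T^-)^21\{X_T^->\sqrt N\}.$$
The inequality in (7) gives $m_N\ge Nq_N/C$ for $N\ge\max(2k,N_0)$, with $C$ and $N_0$ independent of the start. For such $N$, (21) and (22) give
$$\max_{N\le n\le2N}|m_n-m_N|\le C(\alpha(N)+v(N))\,m_N.\tag{23}$$
By (19) and the condition on $X^-$, we have $\sum_j(\alpha+v)(2^jN)\to0$ as $N\to\infty$. Hence $m_n$ has a finite limit, which is positive for viable starts.

Inequality (23) also gives $\sup_nm_n\le C_k(1+x^2)$. So $W$ is harmonic, by dominated convergence. If $x\ge(1+\varepsilon)g(k)$, then $m_k\ge\varepsilon k$, so (23) also holds at $N=k$, with a constant depending on $\varepsilon$. Thus $W(x,b+k)\sim V(x,b+k)$ as $k\to\infty$, uniformly in such $x$. Real times follow as before, once the tail asymptotics are proved.

Now start at $(a,0)$. We know that $q_n=O(1/n)$, so $Q_n=\sum_{k<n}q_k=O(\log n)$. Also $\sup_n\mathbf E[S_n^2;T>n]<\infty$.

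Let $y=A\sqrt n\ge a$ with $A\ge1$, and let $f(x)=((x-2y)^+)^2$. The drift $\mathbf Ef(x+X)-f(x)$ is at most $1$ for all $x$. It is at most $\mathbf E[X^2;X>y]$ for $x\le y$. Hence
$$\mathbf E[f(S_n);T>n]\le Q_n\mathbf E[X^2;X>y]+\sum_{k<n}\mathbf P(S_k>y,T>k)\le o(1)+C/A^2,$$
where the last step uses the condition on the right tail. Since $x^2\le4f(x)$ for $x\ge4y$,
$$\lim_{A\to\infty}\limsup_{n\to\infty}\mathbf E[S_n^2;\,S_n>A\sqrt n,\ T>n]=0.\tag{24}$$
As $m_n\to W>0$, it follows that $nq_n$ is bounded below, and then that $\psi$ is uniformly integrable under $(\eta_n)$. Lemma 1 gives $m_n/(nq_n)\to\nu(\psi)=1/\varkappa$. This is (1).

*Necessity, left tail.* Assume (1). Then $nq_n\to\varkappa W$ and $\varkappa\eta_n(\psi)\to1$. In particular $\eta_n((A,\infty))\le C/A^2$.

By (19) and (22), $\mathbf E[g(T)\zeta]<\infty$. So (21) gives $\mathbf E\zeta^2<\infty$. If $T>n$, $S_n\le A\sqrt n$ and $X_{n+1}<-2A\sqrt n$, then $T=n+1$ and $\zeta\ge|X_{n+1}|/2$. Taking $A$ large, we obtain
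$$\sum_nn^{-1}\mathbf E[X^2;X<-2A\sqrt n]<\infty.$$
This is the condition on $X^-$.

*Necessity, right tail.* We first recover (24). By (6), tightness and (4), for fixed $\lambda\ge2$ and $A$,
$$1+o(1)=\frac{\lambda q_{\lfloor\lambda n\rfloor}}{q_n}=\lambda\eta_n(K_\lambda1)+o(1)\le\varkappa\eta_n(\psi1_{(-\infty,A]})+C\lambda^{-\delta}+\frac{C\lambda}{A^2}+o(1).$$
Since $\varkappa\eta_n(\psi)\to1$, letting $A\to\infty$ and then $\lambda\to\infty$ proves (24).

Let $y=A\sqrt n$ with $A\ge4$ and $n\ge b$. For $1\le k\le n$ consider the disjoint events
$$E_k=\{T>k-1,\ X_k>2y\}\cap\{X_i\le2y\text{ and }S_i-S_k>-y\text{ for all }k<i\le n\}.$$
The second event in the intersection is independent of $X_1,\dots,X_k$. By the inequalities of Chebyshev and Kolmogorov, it has probability at least $1/2$. On $E_k$ we have $T>n$ and $S_n\ge X_k/2>y$. Therefore
$$\mathbf E[S_n^2;\,S_n>A\sqrt n,\ T>n]\ge\tfrac18\,Q_n\,\mathbf E[X^2;X>2A\sqrt n].$$
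Now $Q_n\sim\varkappa W\log n$. So, for every $A$, the upper limit of the right side equals
$$\tfrac14\varkappa W\limsup_{x\to\infty}\ (\log x)\,\mathbf E[X^2;X>x].$$
By (24) this is zero, which completes the proof. ∎
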